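\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{M}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{A short proof of the sharp lower bounds\\ of modular invariants in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} Liu and Tan proved the sharp bounds $\lambda\geq\frac1{60}$, $\kappa\geq\frac1{15}$ and $\delta\geq\frac1{12}$ for non-isotrivial fibrations of genus 2, and described the cases of equality. Their proof rests on the classification of pseudo-periodic maps. We give an elementary proof of the whole theorem. The three bounds follow from the fact that a permutation of six letters has order at most six. The four extremal fibers come from one local equation, and both extremal families come from one rational function.

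\medskip
\noindent{\bf Keywords} modular invariants, lower bounds, genus two, branch points

\medskip
\noindent{\bf MSC(2020)} 14D06, 14H10, 14H45

\section{Introduction}

\subsection{Modular invariants}

The ground field is $\mC$. Let $f:S\to C$ be a {\it fibration of genus 2}, that is, a morphism from a smooth projective surface onto a smooth projective curve whose general fiber is a smooth connected curve of genus 2. Its {\it modular invariants} $\lambda(f)$, $\delta(f)$ and $\kappa(f)$ are the degrees of the Hodge class $\lambda$, the boundary class $\delta$ and the class $\kappa=12\lambda-\delta$, pulled back by the moduli map $C\to\overline{\CM}_2$.

A fiber has {\it smooth reduction} if its stable reduction is smooth. The {\it dual graph} of a fiber is that of its minimal normal crossing model. In the figures, each vertex is a smooth rational curve labelled by its multiplicity. Our purpose is to give a short proof of the following theorem.

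\begin{theorem}[{Liu--Tan \cite[Theorem 1.1]{LT22}}]\label{main}
Every non-isotrivial fibration $f$ of genus 2 satisfies
$$\lambda(f)\geq\frac1{60},\qquad \kappa(f)\geq\frac1{15},\qquad \delta(f)\geq\frac1{12},$$
and each of the three bounds is attained. Moreover:

1) Each of the equalities $\lambda(f)=\frac1{60}$ and $\delta(f)=\frac1{12}$ holds if and only if exactly one fiber fails to have smooth reduction, and its dual graph is (2-1a) or (2-1b).

2) The equality $\kappa(f)=\frac1{15}$ holds if and only if exactly one fiber fails to have smooth reduction, and its dual graph is (2-0a) or (2-0b).
\end{theorem}

\begin{center}
\tikzset{pt/.style={circle,draw,inner sep=0.5mm}}
\begin{tikzpicture}[scale=0.85]
\foreach \n/\x/\y/\m in {a/0/0.5/1,b/0/-0.5/1,c/1/0/3,d/2/0/4,e/3/0.5/2,f/3/-0.5/3,g/4/-0.5/2,h/5/-0.5/1}
  \node[pt,label=above:{\m}] (\n) at (\x,\y) {};
\draw (a)--(c)--(b) (e)--(d)--(f)--(g)--(h);
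\draw[very thick] (c)--(d);
\node at (2.5,-1.2) {(2-1a)};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=0.85]
\foreach \n/\x/\y/\m in {a/0/-0.5/2,b/1/-0.5/4,c/1/0.5/3,d/2/0/6,e/3/0/5,f/4/0/4,g/5/0.5/2,h/5/-0.5/1}
  \node[pt,label=above:{\m}] (\n) at (\x,\y) {};
\draw (a)--(b)--(d)--(c) (g)--(f)--(h);
\draw[very thick] (d)--(e)--(f);
\node at (2.5,-1.2) {(2-1b)};
\end{tikzpicture}

\medskip
\begin{tikzpicture}[scale=0.85]
\foreach \n/\x/\y/\m in {a/0/0.5/1,b/0/-0.5/1,c/1/0/2,d/2/0/6,e/3/0.5/1,f/3/-0.5/3}
  \node[pt,label=above:{\m}] (\n) at (\x,\y) {};
\draw (a)--(c)--(b) (e)--(d)--(f);
\draw[very thick] (c)--(d);
\node at (1.5,-1.2) {(2-0a)};
\end{tikzpicture}
\qquad\qquad\qquad
\begin{tikzpicture}[scale=0.85]
\foreach \n/\x/\m in {a/0/1,b/1/2,c/2/3,d/3/2}
  \node[pt,label=above:{\m}] (\n) at (\x,0) {};
\draw (a)--(b)--(c);
\draw[very thick] (c) to[bend left=20] (d);
\draw[very thick] (c) to[bend right=20] (d);
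\node at (1.5,-1.2) {(2-0b)};
\end{tikzpicture}
\end{center}

In \cite{LT22}, the boundary degrees are written as sums of fractional Dehn twist coefficients \cite{Liu21}. These are estimated case by case, over the systems of cut curves and the actions of the monodromy on them, by means of the Matsumoto--Montesinos theory \cite{MM11} and the valency lists of \cite{AI02}. Sharpness is then checked by resolving the singularities of two branch curves. Recently L\"u and Zhang \cite{LZ26} extended the bound on $\kappa$ to all hyperelliptic fibrations, and Liu and Wang \cite{LW26} found the sharp bounds in genus 3. Both papers quote the genus 2 case from \cite{LT22}.

\subsection{Permutations of the branch points}

As in \cite{LT22}, Mumford's relation reduces everything except sharpness to a statement about the contributions $\delta_0(F)$ and $\delta_1(F)$ of one fiber to the boundary degrees. That statement is also due to Liu and Tan \cite[\S3.1]{LT22}.

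\begin{theorem}\label{local}
Let $F$ be a fiber of a fibration of genus 2.

(1) If $\delta_0(F)\neq0$, then $\delta_0(F)\geq\frac13$. If $\delta_1(F)\neq0$, then $\delta_1(F)\geq\frac1{12}$.

(2) The pair $(\delta_0(F),\delta_1(F))$ is $(0,\frac1{12})$ if and only if the dual graph of $F$ is (2-1a) or (2-1b). It is $(\frac13,0)$ if and only if the dual graph is (2-0a) or (2-0b).
\end{theorem}

Our proof keeps only one piece of the monodromy, the permutation $\sigma$ of the six branch points. Its order is at most 6, so the orders of contact between branch points have a common denominator at most 6. The two bounds in (1) are just $2\cdot\frac16$ and $\frac12\cdot\frac16$. In the extremal cases $\sigma$ must have cycle type $(3,2,1)$, and this leads to the equation of the family.

The tools are standard. The description of the boundary by colliding branch points (Lemma \ref{dictionary}) is that of Cornalba and Harris \cite[\S4]{CH88}, and is also used in \cite{LZ26,LW26}. We state it in the language of clusters \cite{DDMM} and include a proof. The action of tame inertia on clusters, and the resulting normal crossing models, are studied in general in \cite{Bi19,FN20}. All fibers of genus 2 are listed, with sample equations, in \cite{NU73}, and \cite{Li94} determines the fiber from an equation. We need none of these classifications. What is offered here is the short route to Theorem \ref{local} through the order of $\sigma$, and a verification of sharpness that needs no resolution of singularities.

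Section \ref{prel} expresses $\delta_i(F)$ in terms of the branch points. Theorem \ref{local} is proved in \S\ref{sectlocal}, and Theorem \ref{main} is deduced in \S\ref{sectglobal}. The extremal families are constructed in \S\ref{optimum}.

\section{Preliminaries}\label{prel}

\subsection{Modular invariants}

Let $F$ be a fiber of $f$ and $t$ a local parameter at $f(F)$. A {\it nodal model} is a normal model of the family, after a base change $t=\tau^d$, whose central fiber is reduced and nodal. Each node has a local equation $uw=\tau^e$, and we call $e/d$ its {\it width}.

Let $\delta_0(F)$ be the total width of the non-separating nodes. Let $\delta_1(F)$ be the total width of the nodes which separate the central fiber into two parts of arithmetic genus 1. These numbers do not depend on the model: passing to the stable model deletes rational trees, and contracts rational chains to nodes while adding the widths. Both vanish exactly when $F$ has smooth reduction. The degree of the boundary class $\delta_i$ is $\delta_i(f)=\sum_F\delta_i(F)$.

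We use two classical facts. The first is Mumford's relation $10\lambda=\delta_0+2\delta_1$ on $\overline{\CM}_2$ \cite[p.~317]{Mu83}. Together with $\delta=\delta_0+\delta_1$, it gives
\begin{equation}\label{mumford}
\big(\lambda(f),\kappa(f),\delta(f)\big)=\sum_F\delta_0(F)\Big(\frac1{10},\frac15,1\Big)+\sum_F\delta_1(F)\Big(\frac15,\frac75,1\Big).
\end{equation}
The second is that the coarse moduli space $\CM_2$ is affine \cite{Ig60}. Hence some $\delta_i(F)$ is nonzero when $f$ is non-isotrivial.

\subsection{Clusters of branch points}

Let $K$ be the field of convergent Laurent series in $t$, and $v$ the valuation on $\overline K$ with $v(t)=1$. By Puiseux's theorem, the only extension of $K$ of degree $N$ is $K(t^{1/N})$. It is cyclic, with value group $\frac1N\mZ$. Over $K$ the family has an equation
\begin{equation}\label{sextic}
y^2=c\prod_{r\in R}(x-r),
\end{equation}
where $c\in K^*$ and $R\subset\overline K$ is a Galois-stable set of six elements. For $A\subseteq R$ with $|A|\geq2$, put $d_A=\min_{a,a'\in A}v(a-a')$. If $A\neq R$, put also
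$$e_A=\max_{a\in A,\ b\in R\setminus A}v(a-b),\qquad \ell(A)=d_A-e_A.$$
We call $A$ a {\it cluster} if $2\leq|A|\leq5$ and $\ell(A)>0$.

\begin{lemma}\label{dictionary}
With sums taken over clusters,
$$\delta_0(F)=2\sum_{|A|=2,4}\ell(A),\qquad \delta_1(F)=\frac12\sum_{|A|=3}\ell(A).$$
\end{lemma}

\begin{proof}
Put $t=\tau^{2N}$, where $N=[K(R):K]$, and take the stable model of $\mP^1$ marked by $R\cup\{\infty\}$. Its central fiber is a tree of lines with coordinates $(x-a)/t^{d_A}$, where $A$ is a cluster or $R$, and $a$ is a chosen point of $A$. The right side of (\ref{sextic}) has even order along each line. So, away from the nodes, the normalized double cover is branched only along the six disjoint sections $R$.

The nodes of the tree correspond to the clusters. The node of $A$ separates $A$ from $R\setminus A$ and has the equation
$$uw=t^{\ell(A)},\qquad u=(x-a)/t^{e_A},\quad w=t^{d_A}/(x-a).$$
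Near it, $x-r$ is a unit times $t^{e_A}u$ if $r\in A$, and a unit times $a-r$ otherwise. Hence the cover is locally obtained by taking a square root of $u^{|A|}$.

If $|A|$ is even, we get two nodes of width $\ell(A)$. They are non-separating, because each side of the tree contains a branch point and so has connected preimage. If $|A|$ is odd, we get one node $\sqrt u\sqrt w=t^{\ell(A)/2}$. It separates parts of arithmetic genera $(|A|-1)/2$ and $(5-|A|)/2$, so it is counted only when $|A|=3$.
\end{proof}

\section{Bounds for a single fiber}\label{sectlocal}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{local} (1)]
Let $\sigma$ generate the cyclic group $\mathrm{Gal}(K(R)/K)$, of order $N$. This group acts faithfully on $R$, and a permutation of six letters has order at most 6, so $N\leq6$. For every cluster $A$, the number $\ell(A)$ is a positive element of $\frac1N\mZ$. Therefore
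\begin{equation}\label{sixth}
\ell(A)\geq\frac1N\geq\frac16,
\end{equation}
and Lemma \ref{dictionary} gives both bounds.
\end{proof}

\subsection{Extremal fibers}

Theorem \ref{local} (2) is the combination of the next three lemmas. They lead from the invariants to an equation, from the equation to the graphs, and from the graphs back to the invariants.

\begin{lemma}\label{normalform}
If $(\delta_0(F),\delta_1(F))$ is $(0,\frac1{12})$ or $(\frac13,0)$, then over $K$ the family has an equation
\begin{equation}\label{extremal}
y^2=t^{\varepsilon}x^{\eta}(x^2+tU_2)(x^3+tU_3),\qquad \varepsilon,\eta\in\{0,1\},
\end{equation}
where $U_j\in\mC\{t\}[x]$ has degree less than $j$ in $x$, and $U_j(0,0)\neq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{dictionary} and (\ref{sixth}), there is exactly one cluster $A$ with $|A|\leq4$, and we have $\ell(A)=\frac16$ and $N=6$. By uniqueness $\sigma(A)=A$, so $\sigma$ is not a 6-cycle. Thus it has three orbits $R_1,R_2,R_3$, with $|R_j|=j$.

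The mean of $A$ lies in $K$, and we translate $x$ to make it zero. Each $a\in A$ is now the mean of the differences $a-a'$ with $a'\in A$, so $d_A=\min_{a\in A}v(a)$. As $d_A>e_A$, it follows that $e_A=\max_{b\in R\setminus A}v(b)$. Hence two elements of $R$ have valuations differing by $\frac16$.

On $R_j$ the valuation is constant, with value in $\frac1j\mZ\cup\{\infty\}$. So the two elements must lie in $R_2$ and $R_3$, and $v(R_2)-v(R_3)=\pm\frac16$. Replacing $x$ by $t^kx^{\pm1}$ for a suitable integer $k$, we obtain
$$v(R_2)=\tfrac12,\qquad v(R_3)=\tfrac13.$$
The sixth branch point $r$ lies in $K\cup\{\infty\}$. If it is finite, replace $x$ by $x-r$ when $v(r)\geq1$, and by $x/(1-x/r)$ when $v(r)\leq0$. This puts it at $0$ or $\infty$ without changing $v(R_2)$ and $v(R_3)$. The monic polynomials with root sets $R_2$ and $R_3$ are then Eisenstein polynomials. Since $K^*/K^{*2}=\{1,t\}$, we get (\ref{extremal}).
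\end{proof}

\begin{lemma}\label{graphs}
The central fiber of (\ref{extremal}) has one of the four dual graphs of Theorem \ref{main}.
\end{lemma}

\begin{proof}
In the product of $\mP^1$ with the $t$-disk, denote by $E_0$ the fiber $t=0$ and its strict transforms. Blow up the origin, and then twice more the point where $E_0$ meets the newest exceptional curve. The $j$-th exceptional curve $E_j$ is $x=0$ in the chart $(x,t/x^j)$, so $x$ and $t$ vanish along it to orders $1$ and $j$. The fiber is now the chain $E_0,E_3,E_2,E_1$, with multiplicities $1,3,2,1$. Along these curves the right side of (\ref{extremal}) has orders
$$\varepsilon\,(1,3,2,1)+\eta\,(0,1,1,1)+(0,5,4,2).$$

The branch curve consists of the $E_j$ of odd order and three disjoint horizontal curves, each meeting a single $E_j$ transversally in one point. Namely, $x^j+tU_j=0$ meets $E_j$ for $j=2,3$. The third curve is $x=0$, meeting $E_1$, if $\eta=1$, and is $x=\infty$, meeting $E_0$, if $\eta=0$.

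Blow up the nodes of the branch curve. Each new curve is not in the branch locus, and its multiplicity is the sum of those of the $E_j$ through the node. The double cover is now smooth. A branch component of the fiber lifts with twice its multiplicity. Every other component meets the branch curve in two points or in none, and accordingly lifts to one or two rational curves of the same multiplicity. This gives the following fibers.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
(\eta,\varepsilon)&\text{orders}&\text{fiber}&\text{graph}\\ \hline
(1,0)&0,6,5,3&(\mathbf1,\mathbf1)-\mathbf3-\mathbf4[2]-3-\mathbf2[1]&\text{(2-1a)}\\
(1,1)&1,9,7,4&\mathbf2-4-\mathbf6[3]-5-\mathbf4[2]-\mathbf1&\text{(2-1b)}\\
(0,0)&0,5,4,2&\mathbf1-\mathbf6[3]-\mathbf2-(\mathbf1,\mathbf1)&\text{(2-0a)}\\
(0,1)&1,8,6,3&\mathbf2[1]-\mathbf3=\mathbf2-\mathbf2&\text{(2-0b)}\\ \hline
\end{array}
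$$
Bold numbers are the multiplicities of the curves over $E_0,E_3,E_2,E_1$. The symbol $[m]$ is an attached leaf of multiplicity $m$, the pair $(\mathbf1,\mathbf1)$ is two leaves, and $=$ is a double edge. In the last row the final curve is a $(-1)$-curve, which we contract. The only remaining $(-1)$-curve is the $\mathbf6$ in the third row. It meets three other components, so all four normal crossing models are minimal.
\end{proof}

\begin{lemma}\label{converse}
The pair $(\delta_0(F),\delta_1(F))$ is $(0,\frac1{12})$ if $F$ has dual graph (2-1a) or (2-1b), and is $(\frac13,0)$ if $F$ has dual graph (2-0a) or (2-0b).
\end{lemma}

\begin{proof}
Put $t=\tau^{60}$ in the normal crossing model and normalize. Where components of multiplicities $m$ and $n$ meet, we are normalizing $z_1^mz_2^n=\tau^{60}$. This gives $\gcd(m,n)$ nodes, each of width $1/\lcm(m,n)$. So we have a nodal model. Over a component of multiplicity $m$ lies an $m$-sheeted cover, branched only at the double points of the fiber.

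A cover of $\mP^1$ branched in at most two points is a disjoint union of lines, each with a single point over each of the two. Hence the chains of thin edges in the figures give only rational chains attached at one end, which contribute nothing.

Each vertex on a thick edge has a neighbor of coprime multiplicity, so its cover is connected. The genus $g$ of this cover satisfies
$$2g-2=-2m+\sum\big(m-\gcd(m,n)\big),$$
where the sum runs over the edges at the vertex and $n$ is the multiplicity at the other end. In the figures this gives $g=1$ for $m=3,4,6$, and $g=0$ for $m=2,5$.

Thus (2-1a) gives two elliptic curves meeting in a node of width $\frac1{12}$. Graph (2-1b) gives two elliptic curves joined through a line, with total width $\frac1{30}+\frac1{20}=\frac1{12}$. Each of (2-0a) and (2-0b) gives an elliptic curve and a line meeting in two nodes of width $\frac16$.
\end{proof}

\section{Lower bounds of modular invariants}\label{sectglobal}

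\begin{proof}[Proof of Theorem \ref{main}]
At least one term of (\ref{mumford}) is nonzero. By Theorem \ref{local} (1), a nonzero $\delta_0(F)$ and a nonzero $\delta_1(F)$ contribute to $(\lambda(f),\kappa(f),\delta(f))$ at least
$$\Big(\frac1{30},\frac1{15},\frac13\Big)\qquad\text{and}\qquad\Big(\frac1{60},\frac7{60},\frac1{12}\Big)$$
respectively. The three inequalities follow.

Each of $\lambda(f)=\frac1{60}$ and $\delta(f)=\frac1{12}$ holds exactly when there is a single nonzero term, with $\delta_1(F)=\frac1{12}$. Likewise $\kappa(f)=\frac1{15}$ holds exactly when there is a single nonzero term, with $\delta_0(F)=\frac13$. So Theorem \ref{local} (2) gives 1) and 2). The bounds are attained by (\ref{mumford}) and Proposition \ref{examples} below.
\end{proof}

\section{Proof of optimum}\label{optimum}

\begin{proposition}\label{examples}
There are non-isotrivial fibrations $f_1,f_2$ of genus 2 over $\mP^1$ with
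$$(\delta_0(f_1),\delta_1(f_1))=(0,\tfrac1{12}),\qquad(\delta_0(f_2),\delta_1(f_2))=(\tfrac13,0).$$
\end{proposition}

\begin{proof}
We construct families with twice these invariants and divide them by an involution. The function
$$\varphi(u)=\frac{u^5(3-2u)}{3u-2}$$
satisfies
$$\varphi(1/u)=1/\varphi(u),\qquad \varphi'(u)=-\frac{30u^4(u-1)^2}{(3u-2)^2}.$$
In particular its critical values are $0,1,\infty$. Let $u_1,\dots,u_6\in\overline{\mC(s)}$ be the solutions of $\varphi(u)=s$, that is, the roots of
$$h(u,s)=2(u^6-s)-3u(u^4-s).$$
For $k=1,2$, put $x_i=u_i^k$, and let $\tilde f_k$ be the fibration over the $s$-line defined by $y^2=\prod_i(x-x_i)$.

\medskip
\noindent\underline{$s\neq0,1,\infty$}: The $u_i$ are finite, distinct and nonzero. If both $u$ and $-u$ were roots, then $u^6=s=u^4$, which forces $s=1$. So the $x_i$ are distinct, and the fiber is smooth.

\medskip
\noindent\underline{$s=0,\infty$}: As $s\to0$, one root tends to $\frac32$. The other five are $\alpha\zeta s^{1/5}+\cdots$, where $\alpha\neq0$ and $\zeta$ runs over the fifth roots of unity. For both $k$ the only cluster has five elements, so the reduction is smooth by Lemma \ref{dictionary}. The symmetry $(x,s)\mapsto(1/x,1/s)$ of the branch curve gives the same conclusion at $s=\infty$.

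\medskip
\noindent\underline{$s=1$}: Here $h(u,1)=(u-1)^3(u+1)(2u^2+u+2)$. Three roots are $1+\beta\omega(s-1)^{1/3}+\cdots$, where $\beta\neq0$ and $\omega$ runs over the cube roots of unity. A fourth is $-1+O(s-1)$. The squares of the other two have distinct limits, both different from 1. So there is exactly one cluster $A$, and $\ell(A)=\frac13$. It has three elements if $k=1$, and four if $k=2$.

\medskip
By Lemma \ref{dictionary}, $(\delta_0,\delta_1)$ is $(0,\frac16)$ for $\tilde f_1$ and $(\frac23,0)$ for $\tilde f_2$. Now put
$$t=\Big(\frac{s-1}{s+1}\Big)^2,\qquad z_i=\frac{s-1}{s+1}\cdot\frac{x_i+1}{x_i-1}.$$
An automorphism of $\overline{\mC(s)}$ over $\mC(t)$ either fixes $s$ and permutes the $x_i$, or sends $s$ to $1/s$ and each $x_i$ to some $1/x_j$. In both cases it permutes the $z_i$. Hence $y^2=\prod_i(z-z_i)$ is defined over $\mC(t)$, and gives a fibration $f_k$ over the $t$-line.

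The $z_i$ are the images of the $x_i$ under a M\"obius transformation. So the moduli map of $\tilde f_k$ is the double cover $s\mapsto t$ followed by the moduli map of $f_k$. Therefore the boundary degrees of $f_k$ are half those of $\tilde f_k$. As they are not both zero, $f_k$ is non-isotrivial.
\end{proof}

\begin{remark}
No novelty is claimed for the families themselves. After $(z,t)\mapsto(-z,-t)$, the sextic defining $f_1$ becomes
$$z^6+(15z^4+40z^3)t-(45z^2+24z)t^2+5t^3,$$
which is the first example of \cite[\S6]{LT22}. Passing to the $s$-line is what allows both cases to be checked at once, from the derivative of $\varphi$.
\end{remark}

\begin{thebibliography}{DDMM}

\bibitem[AI02]{AI02} T. Ashikaga and M. Ishizaka, Classification of degenerations of curves of genus three via Matsumoto--Montesinos' theorem, Tohoku Math. J. 54 (2002), 195--226.

\bibitem[Bi19]{Bi19} M. Bisatt, Clusters, inertia, and root numbers, arXiv preprint, 2019.

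\bibitem[CH88]{CH88} M. Cornalba and J. Harris, Divisor classes associated to families of stable varieties, with applications to the moduli space of curves, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 455--475.

\bibitem[DDMM]{DDMM} T. Dokchitser, V. Dokchitser, C. Maistret and A. Morgan, Arithmetic of hyperelliptic curves over local fields, Math. Ann. 385 (2023); arXiv:1808.02936.

\bibitem[FN20]{FN20} O. Faraggi and S. Nowell, Models of hyperelliptic curves with tame potentially semistable reduction, Trans. London Math. Soc. 7 (2020); arXiv:1906.06258.

\bibitem[Ig60]{Ig60} J. Igusa, Arithmetic variety of moduli for genus two, Ann. of Math. 72 (1960), 612--649.

\bibitem[Li94]{Li94} Q. Liu, Mod\`eles minimaux des courbes de genre deux, J. Reine Angew. Math. 453 (1994), 137--164.

\bibitem[Liu21]{Liu21} X.-L. Liu, Fractional Dehn twists and modular invariants, Sci. China Math. 64 (2021); arXiv:1912.13236.

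\bibitem[LT22]{LT22} X.-L. Liu and S.-L. Tan, On the sharp lower bounds of modular invariants and fractional Dehn twist coefficients, J. Reine Angew. Math. 787 (2022); arXiv:2003.13468.

\bibitem[LW26]{LW26} X.-L. Liu and J.-Y. Wang, Sharp lower bounds for modular invariants of fibrations of genus three, arXiv:2612.42681.

\bibitem[LZ26]{LZ26} X. L\"u and J. Zhang, The volume of foliations induced by hyperelliptic fibrations, arXiv:2612.30027.

\bibitem[MM11]{MM11} Y. Matsumoto and J. M. Montesinos-Amilibia, Pseudo-periodic maps and degeneration of Riemann surfaces, Lecture Notes in Math. 2030, Springer, 2011.

\bibitem[Mu83]{Mu83} D. Mumford, Towards an enumerative geometry of the moduli space of curves, in Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983, 271--328.

\bibitem[NU73]{NU73} Y. Namikawa and K. Ueno, The complete classification of fibres in pencils of curves of genus two, Manuscripta Math. 9 (1973), 143--186.

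\end{thebibliography}

\end{document}
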